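\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\End}{\operatorname{End}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Nrd}{\operatorname{Nrd}}
\newcommand{\trd}{\operatorname{trd}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\diman}{\operatorname{diman}}
\newcommand{\C}{\mathrm{C}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\mf}{\mathfrak}
\newcommand{\mc}{\mathcal}
\newcommand{\tiG}{\tilde{G}}
\newcommand{\tih}{\tilde{h}}

\title{Semisimple characters for quaternionic forms of classical groups:\\ descent by reduced norms}
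\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a quaternionic form of a symplectic or orthogonal group over a non-archimedean local field of odd residue characteristic. We give short proofs of two theorems of Skodlerack on the self-dual semisimple characters of $G$: the intertwining and conjugacy theorem, and the classification of intertwining classes by endo-parameters. The obstruction to descending from the ambient general linear group to $G$ is one reduced norm for each unitary block, and Gaussian elimination shows that it vanishes when the characters intertwine in $G$.
\end{abstract}

\section{Introduction}

The construction of the cuspidal representations of $\GL_m(F)$ by Bushnell and Kutzko~\cite{BK}, for a non-archimedean local field $F$, starts from simple characters. For classical groups in odd residue characteristic their place is taken by Stevens' self-dual semisimple characters~\cite{St05}, whose intertwining and conjugacy were determined in~\cite{SS} and~\cite{KSS}. Skodlerack extended the theory to $\GL_m(D)$ in~\cite{I} and to the quaternionic forms of classical groups in~\cite{II}; see~\cite{HKSS,SY} for recent applications. This article gives simpler proofs of the two main theorems of~\cite{II}.

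Let $D$ be the non-split quaternion algebra over $F$, let $G$ be the isometry group of an $\epsilon$-hermitian space $(V,h)$ over $D$, and let $x\mapsto x^*$ be the adjoint anti-involution. A semisimple character $\theta$ of $\tiG=\GL_D(V)$ comes with a stratum $[\Lambda,n,r,\beta]$. The element $\beta$ generates a product of fields $E=\prod_{i\in I}E_i$, which splits $V$ into blocks $V^i$. Two characters which intertwine determine a bijection $\zeta$ between their index sets and an isomorphism $\bar\zeta$ between their residue algebras.

\begin{theorem}[see~\ref{thmConj}]\label{thmA}
Let $\theta$ and $\theta'$ be self-dual semisimple characters with the same parameter $r$ which intertwine in $G$. Suppose that some element of $G$ maps $\Lambda^i$ to $\Lambda'^{\zeta(i)}$, for all $i$, and induces $\bar\zeta$. Then $\theta$ and $\theta'$ are conjugate in $G$.
\end{theorem}

Theorem~\ref{thmConj} includes the refinements of~\cite[\S6.4]{II}. The proof given there passes through a cohomological descent for double cosets, intersection formulas, diagonalization theorems for self-dual strata and for self-dual characters, a Skolem--Noether theorem for $G$, and a conjugacy theorem for points of Bruhat--Tits buildings. We use none of these for Theorem~\ref{thmA}. The argument is the following.
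\begin{itemize}
\item The theory for $\tiG$ gives an element $y$ which conjugates $\theta$ to $\theta'$. Then $y^*y$ fixes $\theta$, so it is congruent to a symmetric element $b_0$ of the centralizer of $\beta$.
\item An intertwiner in $G$ forces the reduced norm of $b_0$ to be a norm, on each block where the involution of $E_i$ is non-trivial.
\item Hence $b_0\equiv c^*c$, by the classification of forms over finite fields, and one square root turns $yc^{-1}$ into an isometry.
\end{itemize}

In the second part we apply the same lemmas to full characters, that is, to the case $r=0$.

\begin{theorem}[see~\ref{thmEndo}]\label{thmB}
Two full self-dual semisimple characters intertwine in $G$ if and only if they have the same endo-parameter. The endo-parameters which occur are those with the degree of $\End_D(V)$ and the Witt class of $h$.
\end{theorem}

Here we keep the plan of~\cite{KSS} and~\cite{II}: diagonalization, Skolem--Noether, and matching of Witt towers. But self-dual diagonalization now takes one square root in place of a successive approximation, Skolem--Noether is the reduced norm computation again, and the Witt towers are compared directly.

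Like~\cite{II}, we take the theory for $\tiG$ as given. What we need of it is stated in \S\ref{secGL} and \S\ref{secGLfull}, and involves no involution. From~\cite{II} we take only definitions. One result on characters of classical groups over $F$ is quoted, Theorem~\ref{thmGlue}; it enters only the existence assertion of Theorem~\ref{thmB}.

The tools have predecessors. Square roots are an explicit form of Stevens' cohomological arguments for pro-$p$-groups~\cite{St01}. Lemma~\ref{lemDet} is a weak form of the intersection property of~\cite[1.6.1]{BK} and~\cite[\S4.3]{II}. Lemma~\ref{lemHerm} is close to the questions studied with buildings in~\cite{Sk}. For a Galois involution of $\GL_m(F)$, the method of studying a cocycle in the normalizer of a simple character appears in~\cite{AKMSS}.

\section{Quaternionic forms and semisimple characters}

\subsection{Notation}\label{secNot}

The residue characteristic $p$ of $F$ is odd. We write $o_F$, $\mf p_F$, $\kappa_F$ for the valuation ring, its maximal ideal and the residue field, and likewise for products of extensions of $F$. We fix a uniformizer $\pi_F$ and extend the normalized valuation $\nu_F$ to all finite extensions. Let $\rho$ be an orthogonal anti-involution of $D$ and let $L\subseteq D$ be an unramified quadratic extension of $F$. Let $(V,h)$ be a non-zero, non-degenerate $\epsilon$-hermitian right $D$-space with respect to $\rho$. We put $A=\End_D(V)$, $\tiG=A^\times$ and $\sigma(x)=(x^*)^{-1}$, so that $G=\tiG^\sigma$. An element $x$ is \emph{symmetric} if $x^*=x$ and \emph{skew} if $x^*=-x$.

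An $o_D$-lattice sequence $\Lambda$ defines a filtration $(\mf a_k)$ of $A$ and subgroups $P(\Lambda)=\mf a_0^\times$ and $P_k(\Lambda)=1+\mf a_k$, $k\geq1$, of $\tiG$. It is \emph{self-dual} if its dual $\Lambda^\#$ is a translate of $\Lambda$, and then all $\mf a_k$ are $*$-stable.

Suppose that $\beta\in A$ generates a product of fields $E=\prod_{i\in I}E_i$, with associated splitting $V=\bigoplus_iV^i$. We write $M=\prod_i\GL_D(V^i)$, and $B=\prod_iB_i$ for the centralizer of $\beta$ in $A$. For $b\in B$ let $\Nrd_i(b)\in E_i$ be the reduced norm of the component $b_i$. We call $\Lambda$ an \emph{$E$-lattice sequence} if it is the sum of the $\Lambda^i=\Lambda\cap V^i$ and $E_i^\times$ normalizes $\Lambda^i$. In this case $\mf a_0\cap B_i$ is a hereditary order with radical $\mf a_1\cap B_i$, see~\cite{BL}. For a field extension $K|F$ let $K_D$ be the unramified subextension of degree $\gcd(2,f(K|F))$, and put $E_D=\prod_iE_{i,D}$.

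If $\beta$ is skew, then $*$ permutes the idempotents of $E$ and defines an involution $\sigma$ of $I$. Let $I_0$ be its set of fixed points and $I_+$ a set of representatives for the other orbits. An index $i\in I_0$ is \emph{null} if $\beta_i=0$ and \emph{unitary} otherwise. For unitary $i$ the involution is non-trivial on $E_i$. Thus $[E_i:F]$ is even, $E_i$ splits $D$, and $B_i$ is a matrix algebra over $E_i$. We have $\Nrd_i(b^*)=\Nrd_i(b)^*$. By a \emph{norm} in $E_i$ we mean an element $x^*x$ with $x\in E_i^\times$. Symmetric elements of $1+\mf p_{E_i}$ are norms, since they have symmetric square roots.

For semisimple strata $\Delta=[\Lambda,n,r,\beta]$, the groups $H(\Delta)\subseteq P_1(\Lambda)$, the sets $\C(\Delta)$ of semisimple characters, their block restrictions $\theta_i$ and their transfers we refer to~\cite{I}. Objects attached to $\Delta'$ carry a prime. We write $x.\theta$ for the conjugate of $\theta$ by $x$, and $I(\theta,\theta')$ for the set of $x\in\tiG$ such that $x.\theta$ and $\theta'$ agree where both are defined. A stratum is \emph{self-dual} if $\Lambda$ is self-dual and $\beta$ is skew. The elements of $\C(\Delta)^\sigma$ are then called \emph{self-dual}. In~\cite{II} this name is given to their restrictions $\theta_-$ to $H(\Delta)\cap G$; Remark~\ref{remGlauberman} shows that it makes no difference.

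\subsection{Results for $\tiG$}\label{secGL}

Let $\theta\in\C(\Delta)$ and $\theta'\in\C(\Delta')$, for semisimple strata in $A$ with the same $F$-period and $r=r'$. If the characters intertwine then they have the same depth, so $n=n'$, cf.~\cite[6.9]{SS}.

\begin{theorem}[{\cite[5.15]{I}}]\label{GLint}
Suppose that $\beta'=a\beta a^{-1}$ with $a\in\tiG$, and that $\theta'$ is the transfer of $\theta$. Then
\[aB^\times\subseteq I(\theta,\theta')\subseteq P_1(\Lambda')\,aB^\times P_1(\Lambda).\]
\end{theorem}

If moreover $a\Lambda=\Lambda'$, it follows that $a.\theta=\theta'$. In particular $P(\Lambda)\cap B$ fixes $\theta$.

\begin{theorem}[{\cite[5.48, 5.52, 6.18]{I}}]\label{GLmatch}
Suppose that $I(\theta,\theta')\neq\emptyset$.
\begin{enumerate}[(i)]
\item There is a unique bijection $\zeta:I\to I'$ such that each $\theta_i$ is intertwined with $\theta'_{\zeta(i)}$ by an isomorphism $V^i\to V'^{\zeta(i)}$. If $\theta'$ is the transfer of $\theta$ and $\beta$, $\beta'$ have the same minimal polynomial, then so do $\beta_i$ and $\beta'_{\zeta(i)}$.
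\item There is a $\kappa_F$-isomorphism $\bar\zeta:\kappa_E\to\kappa_{E'}$, mapping $\kappa_{E_i}$ to $\kappa_{E'_{\zeta(i)}}$, such that for all $x\in I(\theta,\theta')$, $z\in o_E$ and $z'\in o_{E'}$,
\[\bar\zeta(\bar z)=\bar z'\iff xzx^{-1}-z'\in x\mf a_1x^{-1}+\mf a'_1.\]
\end{enumerate}
\end{theorem}

One calls $(\zeta,\bar\zeta)$ the \emph{matching pair}. An element $t$ with $t\Lambda=\Lambda'$ \emph{verifies} $\bar\zeta$ on a subalgebra of $\kappa_E$ if $tzt^{-1}-z'\in\mf a_1'$ whenever $\bar z$ lies in this subalgebra and $\bar z'=\bar\zeta(\bar z)$.

\begin{theorem}[{\cite[1st Main Theorem]{I}}]\label{GLconj}
Suppose that $I(\theta,\theta')\neq\emptyset$, that $\Lambda=\Lambda'$ and that $V^i=V'^{\zeta(i)}$ for all $i$. If an element of $P(\Lambda)\cap M$ verifies $\bar\zeta$ on $\kappa_E$, then $y.\theta=\theta'$ for some $y\in P(\Lambda)\cap M$.
\end{theorem}

\begin{proposition}[{\cite[3.7]{I}, after~\cite{BSS}}]\label{GLemb}
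Let $\phi_1,\phi_2$ be $F$-embeddings of a field $K$ into $A$ such that both groups $\phi_j(K^\times)$ normalize $\Lambda$. If they agree on $K_D$, then they are conjugate under $P(\Lambda)$.
\end{proposition}

\section{Square roots and reduced norms}

This section is linear algebra. As $P_1(\Lambda)$ is a pro-$p$-group, each of its elements $s$ has a unique square root $s^{1/2}$ in it, and $s^{1/2}$ is a limit of powers of $s$. So it lies in every closed subgroup which contains $s$, and it is symmetric if $s$ is.

\begin{lemma}\label{lemRoot}
\begin{enumerate}[(i)]
\item If $v\in\tiG$ and $v^*v\in P_1(\Lambda)$, then $v(v^*v)^{-1/2}\in G$.
\item Suppose that $\gamma$ normalizes $\Lambda$, that $\gamma'\in P_1(\Lambda)\gamma$, and that $\gamma^N=\gamma'^N$ for some $N\geq1$ prime to $p$. Then $\gamma'=w\gamma w^{-1}$ for some $w\in P_1(\Lambda)$.
\end{enumerate}
\end{lemma}

\begin{proof}
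For (i), multiply the element by its adjoint. For (ii), put $w=\frac1N\sum_{j=0}^{N-1}\gamma'^j\gamma^{-j}$. Every summand lies in $1+\mf a_1$, hence so does $w$, and $\gamma'w\gamma^{-1}=w$.
\end{proof}

\begin{remark}\label{remGlauberman}
By (i), every element of a closed $*$-stable subgroup $H\subseteq P_1(\Lambda)$ is the product of an element of $H\cap G$ and a symmetric element $s\in H$. A $\sigma$-fixed character $\chi$ of $H$ satisfies $\chi(s)=\chi(s)^{-1}$, so $\chi(s)=1$. Thus $\chi$ is determined by its restriction to $H\cap G$. Consequently an element of $G$ intertwines two self-dual characters $\theta,\theta'$ if and only if it intertwines $\theta_-,\theta'_-$.
\end{remark}

\begin{lemma}\label{lemDet}
Let $\Lambda$ and $\Lambda'$ be $E$-lattice sequences and $z\in B^\times\cap P_1(\Lambda)P_1(\Lambda')$. Then $\Nrd_i(z)\in1+\mf p_{E_i}$ for all $i\in I$.
\end{lemma}

\begin{proof}
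The algebra $K=E\otimes_FL$ acts on $V$. It is a product of unramified extensions of the $E_i$, with $o_K=o_E\otimes o_L$. We have $B\otimes_FL=\End_K(V)$, so it suffices to show that $\det_K(z)\in1+\mf p_K$.

Put $\nu(v)=\sup\{k\mid v\in\Lambda_k\}/e(\Lambda|F)$, and define $\nu'$ from $\Lambda'$ in the same way. The idempotents of $K$ split $\nu$ and $\nu'$ into additive norms on vector spaces over the factors of $K$. Two norms have a common splitting basis~\cite{GI}. So there is a decomposition $V=W_1\oplus\dots\oplus W_l$ which splits both $\nu$ and $\nu'$, where each $W_j$ is a line over a factor of $K$. On $W_j\setminus\{0\}$ the function $\nu'-\nu$ is a constant $d_j$. Number the lines so that $d_1\leq\dots\leq d_l$, and write the elements of $\End_F(V)$ as block matrices.

Let $Q$ be the group of all $1+x\in\End_F(V)$ with $\nu(xv)>\nu(v)$ for all $v\neq0$, and define $Q'$ likewise. The condition can be tested on the entries $x_{jk}:W_k\to W_j$, and
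\[\nu'(x_{jk}v)-\nu'(v)=\nu(x_{jk}v)-\nu(v)+d_j-d_k.\]
Hence the lower triangular elements of $Q$ lie in $Q'$. By Gaussian elimination, every element of $Q$ is a product $u^+mu^-$ of elements of $Q$ which are respectively upper unipotent, block diagonal and lower unipotent. The same holds for $Q'$.

Now $z\in QQ'$. Decompose the first factor, absorb its lower triangular part into $Q'$, and decompose again. This gives $z=u^+mu^-$ with $m\in Q'$. Such a decomposition is unique, and $K^\times$ is block diagonal and commutes with $z$. So all three factors are $K$-linear. Then $m$ acts on each $W_j$ by a scalar, which is a one-unit because $m\in Q'$, and $\det_K(z)=\det_K(m)\in1+\mf p_K$.
\end{proof}

\begin{lemma}\label{lemHerm}
Let $\beta$ be skew, and let $b\in B^\times$ be symmetric such that $\Nrd_i(b)$ is a norm for every unitary $i$.
\begin{enumerate}[(i)]
\item There is $c\in B^\times$ such that $c^*c$ and $b$ agree on all non-null blocks.
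\item If $b\in P(\Lambda)$ for a self-dual $E$-lattice sequence $\Lambda$, then $c$ can be chosen in $P(\Lambda)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $i\in I_+$ take $c_i=b_i$ and $c_{\sigma(i)}=1$. It remains to treat one unitary block. So let $E$ be a field and $B=\End_E(W)$, where $*$ is adjoint to a hermitian form $k$ on $W$. The equation $c^*c=b$ says that $c$ is an isometry from $k(\cdot,b\,\cdot)$ to $k$. Hermitian forms over $E$ are classified by their dimension and their determinant modulo norms~\cite[Ch.~10]{Sch}. This proves (i).

For (ii), let $(L_j)_{j\in\ZZ}$ be the chain of all lattices in $W$ stable under the hereditary order $\mf b=\mf a_0\cap B$, and let $e$ be its period. The quotient of $\mf b$ by its radical is
\[\bar{\mf b}=\prod_{j\in\ZZ/e\ZZ}\End_{\kappa_E}(L_j/L_{j+1}).\]
It is enough to solve $\bar c^*\bar c=\bar b$ in $\bar{\mf b}$. Indeed, for a lift $c$ we then have $b=c^*sc$ with a symmetric $s\in P_1(\Lambda)\cap B$, and we replace $c$ by $s^{1/2}c$.

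As $\mf b$ is $*$-stable, duality reverses the chain: there is $d\in\ZZ$ with $\{w\mid k(w,L_j)\subseteq\mf p_E\}=L_{d+1-j}$ for all $j$. So $k$ pairs $L_j/L_{j+1}$ perfectly with $L_{d-j}/L_{d-j+1}$, and $*$ maps the factor $j$ of $\bar{\mf b}$ to the factor $d-j$. On two factors which are exchanged, $(\bar b_j,1)$ is a solution. On a fixed factor we have $2j=d+me$ with $m\in\ZZ$, and $*$ is adjoint to the reduction $k_j$ of $\varpi^{-m}k$. Here $\varpi$ is a uniformizer of $E$, chosen symmetric if $E$ is unramified over the fixed field of $*$, and skew otherwise. We need $k_j(\cdot,\bar b_j\cdot)$ to be isometric to $k_j$.

In the unramified case these are hermitian forms of the same dimension for a quadratic extension of finite fields, so they are isometric. In the ramified case they are alternating for odd $m$, and again isometric. They are symmetric for even $m$, and this happens for at most one factor, namely $j\equiv d/2\bmod e$. We have solved the equation on all other factors, so these contribute a square to $\prod_j\det\bar b_j$. This product is the residue class of $\det b$, and it is a square because $\det b$ is the norm of a unit. So the remaining $\det\bar b_j$ is a square, and the two symmetric forms are isometric.
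\end{proof}

\section{Intertwining and conjugacy for self-dual semisimple characters}

\begin{proposition}\label{propDescent}
Let $\theta\in\C(\Delta)$ be self-dual and $y\in P(\Lambda)\cap M$. Suppose that $y.\theta$ is $\sigma$-fixed and that an element of $G$ intertwines $\theta$ with $y.\theta$. Then $y.\theta=u.\theta$ for some $u\in G\cap P(\Lambda)\cap M$. If $y\beta y^{-1}$ is skew, then $u$ can be chosen in $yB^\times$.
\end{proposition}

\begin{proof}
We have $\sigma(y).\theta=y.\theta$, so the symmetric element $b=y^*y\in P(\Lambda)\cap M$ fixes $\theta$. By Theorem~\ref{GLint} it is congruent modulo $\mf a_1$ to some $b_0\in P(\Lambda)\cap B$. Replacing $b_0$ by $(b_0+b_0^*)/2$, we may assume that $b_0$ is symmetric.

Let $x\in G$ intertwine $\theta$ with $y.\theta$. Then $y^{-1}x\in I(\theta,\theta)$, so $x=ysds'$ with $d\in B^\times$ and $s,s'\in P_1(\Lambda)$. Write $s^*bs=b_0s_1$ with $s_1\in P_1(\Lambda)$. The equation $x^*x=1$ gives $d^*b_0s_1d\in P_1(\Lambda)$, and therefore
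\[d^*b_0d=(d^*b_0s_1d)(d^{-1}s_1^{-1}d)\in P_1(\Lambda)P_1(d^{-1}\Lambda).\]
Let $i$ be unitary. By Lemma~\ref{lemDet}, the symmetric element $\Nrd_i(d)^*\Nrd_i(b_0)\Nrd_i(d)$ is a one-unit. Hence $\Nrd_i(b_0)$ is a norm.

Lemma~\ref{lemHerm}(ii) gives $c\in P(\Lambda)\cap B$ with $c^*c=b_0$ on the non-null blocks. If there is a null index $i$, then $B_i=\End_D(V^i)$ and we take $c_i=y_i$. Now $c^*c\equiv b\bmod\mf a_1$, and $c$ fixes $\theta$. So $v=yc^{-1}$ satisfies $v.\theta=y.\theta$, and $v^*v=\sigma(c)bc^{-1}$ lies in $P_1(\Lambda)\cap M$ and fixes $\theta$. The same is then true of its square root, and
\[u=v(v^*v)^{-1/2}\]
has the required properties by Lemma~\ref{lemRoot}(i). If $y\beta y^{-1}$ is skew, then $b$ commutes with $\beta$. So $v^*v\in B^\times$ and $u\in yB^\times$.
\end{proof}

\begin{theorem}\label{thmConj}
Let $\Delta,\Delta'$ be self-dual semisimple strata with the same $F$-period and $r=r'$. Let $\theta\in\C(\Delta)^\sigma$ and $\theta'\in\C(\Delta')^\sigma$ intertwine in $G$, with matching pair $(\zeta,\bar\zeta)$. Suppose that $g\in G$ satisfies $g\Lambda=\Lambda'$ and $gV^i=V'^{\zeta(i)}$ for all $i$, and verifies $\bar\zeta$ on $\kappa_{E_D}$.
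\begin{enumerate}[(i)]
\item There is $u\in G$ with $u\Lambda=\Lambda'$, $uV^i=V'^{\zeta(i)}$ for all $i$, and $u.\theta=\theta'$.
\item If $\beta$ and $\beta'$ have the same minimal polynomial and $\theta'$ is the transfer of $\theta$, then $u$ can be chosen so that also $u\beta u^{-1}=\beta'$.
\end{enumerate}
\end{theorem}

\begin{proof}
After conjugating $\Delta'$ and $\theta'$ by $g^{-1}$ and renaming indices, we have $g=1$ and $\zeta=\id$. For (i), let $K_i$ be the maximal unramified subextension of $E_i|F$, and let $\phi_i:K_i\to E_i'$ be the $F$-embedding which induces $\bar\zeta$. For (ii), let instead $K_i=E_i$ and $\phi_i(\beta_i)=\beta'_i$. These maps also induce $\bar\zeta$: by Skolem--Noether they are given by conjugation with an element of $M$, and this element lies in $I(\theta,\theta')$ by Theorem~\ref{GLint}.

Write $E_{i,D}=F[\omega]$ for a root of unity $\omega$ of order prime to $p$. By hypothesis $\phi_i(\omega)\in P_1(\Lambda^i)\omega$. By Lemma~\ref{lemRoot}(ii), the map $\phi_i$ agrees on $E_{i,D}$ with the conjugation by an element of $P_1(\Lambda^i)$. By Proposition~\ref{GLemb} it is therefore the conjugation by some $t_i\in P(\Lambda^i)$. The element $t=(t_i)\in P(\Lambda)\cap M$ verifies $\bar\zeta$ on all of $\kappa_E$.

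In case (i), Theorem~\ref{GLconj} gives $y\in P(\Lambda)\cap M$ with $y.\theta=\theta'$. In case (ii) take $y=t$; then $y\beta y^{-1}=\beta'$, and $y.\theta=\theta'$ by Theorem~\ref{GLint}. Now apply Proposition~\ref{propDescent}.
\end{proof}

\begin{remark}
Conjugacy in $\tiG$ alone does not suffice. Let $V=D$, with $*$ the canonical involution. Let $\beta^{-1}$ be a skew uniformizer of $D$, and let $\theta$ be the character $\psi_\beta$ of $1+\mf p_D$. Take $y\in o_L^\times$ such that $y^*y\in o_F^\times$ is not a square. Then $\theta$ and $y.\theta$ are self-dual, but $y^*y$ is not a norm in $F[\beta]$. By the proof of Proposition~\ref{propDescent}, they do not intertwine in $G$.
\end{remark}

\section{Self-dual pss-characters and endo-parameters}

From now on all characters are full. They do not change when $\Lambda$ is translated or rescaled, so we may ignore periods.

\subsection{Pss-characters}\label{secGLfull}

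A \emph{copy} of $\beta$ is an endomorphism of a vector space over $D$ or $F$ with the same minimal polynomial over $F$ as $\beta$. A full character $\theta\in\C(\Delta)$ has a transfer $\Theta(\Lambda_1,\beta_1)$ to every copy $\beta_1$ and every $F[\beta_1]$-lattice sequence $\Lambda_1$. The family $\Theta$ is a \emph{pss-character}, and we call $\beta$ its \emph{generator}. The block restrictions form ps-characters $\Theta_i$. Their endo-classes $c_i$ are pairwise distinct elements of the set $\mc E$ of full simple endo-classes, and $\deg c_i=[E_i:F]$. Define $f_\theta:\mc E\to\mathbb N_0$ by $f_\theta(c_i)=\deg B_i=2\dim_DV^i/\deg c_i$, and by zero elsewhere. We need three more facts about $\tiG$.

\begin{theorem}\label{GLfull}
\begin{enumerate}[(i)]
\item \cite[7.2]{I} Two full semisimple characters $\theta,\theta'$ intertwine in $\tiG$ if and only if $f_\theta=f_{\theta'}$.
\item \cite[\S5.1]{I} The group $H(\Delta)$ has an Iwahori decomposition with respect to each parabolic subgroup with Levi factor $M$. The character $\theta$ is trivial on the unipotent parts and is $\bigotimes_i\theta_i$ on $H(\Delta)\cap M$.
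\item \cite[1.13]{BSS} Let $\theta'\in\C(\Delta')$ be a simple character in the endo-class of a ps-character $\Theta$. Then $\theta'=\Theta(\Lambda',\beta_1)$ for some copy $\beta_1$ of the generator $\beta$ of $\Theta$.
\end{enumerate}
\end{theorem}

In (iii), $F[\beta]$ and $F[\beta']$ have the same ramification index and inertia degree~\cite[\S4]{BSS}. So there is a copy $\beta_1$ for which $(F[\beta_1],\Lambda')$ has the embedding type of $(F[\beta'],\Lambda')$, see~\cite[3.9]{I}. The quoted theorem says that $\Theta(\Lambda',\beta_1)$ is then conjugate to $\theta'$ under the normalizer of $\Lambda'$, and one conjugates $\beta_1$ accordingly.

We call $\Theta$ \emph{self-dual} if $-\beta$ is a copy of $\beta$ and
\begin{equation}\label{eqSelfdual}
\Theta(\Lambda_1,\beta_1)\circ\sigma=\Theta(\Lambda_1^\#,-\beta_1^*)
\end{equation}
for all pairs $(\Lambda_1,\beta_1)$ on $\epsilon$-hermitian spaces over $(D,\rho)$ or $(F,\id)$. Transfer is defined by direct sums, extension of scalars to $L$ and restriction, all of which commute with $\sigma$. So it suffices to check~\eqref{eqSelfdual} for one pair, and the pss-character of a self-dual character is self-dual. For the same reason $\theta\mapsto\theta\circ\sigma$ induces an involution $\sigma$ of $\mc E$. For self-dual $\Theta$ we have $\sigma(c_i)=c_{\sigma(i)}$. The next statement concerns only spaces over $F$.

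\begin{theorem}[{\cite[\S12, Theorem 12.16]{KSS}}]\label{thmGlue}
Every finite non-empty $\sigma$-stable subset of $\mc E$ is the set of endo-classes $c_i$ of a self-dual pss-character.
\end{theorem}

\subsection{Diagonalization and Skolem--Noether}

\begin{proposition}\label{propDiag}
Let $\Theta$ be a self-dual pss-character with generator $\beta$, and let $\theta'\in\C(\Delta')$ be a self-dual character with the same set of endo-classes. Then $\theta'=\Theta(\Lambda',\beta'')$ for a skew copy $\beta''$ of $\beta$ with the same splitting as $\beta'$.
\end{proposition}

\begin{proof}
Identify $I$ and $I'$ by means of the endo-classes. Let $X$ be the set of copies $\beta_1$ of $\beta$ which have the same splitting as $\beta'$ and satisfy $\Theta(\Lambda',\beta_1)=\theta'$. As the $c_i$ are distinct, every element of $X$ acts on $V'^i$ by a copy of the $i$th block of $\beta$.

The set $X$ is not empty. Indeed, by Theorem~\ref{GLfull}(iii) there is a copy $\beta_1$ such that $\Theta(\Lambda',\beta_1)$ and $\theta'$ have the same splitting and the same block restrictions. By Theorem~\ref{GLfull}(ii) they are intertwined by $1$, so $1$ verifies their map $\bar\zeta$. By Theorem~\ref{GLconj} a conjugate of $\beta_1$ lies in $X$.

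Let $\beta_1\in X$. Then $-\beta_1^*\in X$ by~\eqref{eqSelfdual}. So these two elements are conjugate, and every conjugating element lies in $M'$. Apply Theorem~\ref{GLint} to them and to $1\in I(\theta',\theta')$. It gives $1=sas'$ with $s,s'\in P_1(\Lambda')$ and
\[a\beta_1=-\beta_1^*a.\]
Thus $a\in P_1(\Lambda')$. The displayed equation is linear in $a$ and is also satisfied by $a^*$. Replacing $a$ by $(a+a^*)/2$, we may assume that $a$ is symmetric. It lies in $M'$, and it fixes $\theta'$ by Theorem~\ref{GLint}. The same then holds for $m=a^{1/2}$. Hence $\beta''=m\beta_1m^{-1}$ lies in $X$, and
$-\beta''^*=m^{-1}a\beta_1a^{-1}m=\beta''$.
\end{proof}

\begin{proposition}\label{propSN}
Let $\theta\in\C(\Delta)$ and its transfer $\theta'\in\C(\Delta')$ be self-dual, where $\beta$ and $\beta'$ are conjugate in $\tiG$. Then $\theta$ and $\theta'$ intertwine in $G$ if and only if $\beta$ and $\beta'$ are conjugate in $G$.
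\end{proposition}

\begin{proof}
Conjugacy implies intertwining by Theorem~\ref{GLint}. Conversely, by the same theorem an intertwiner $x\in G$ has the form $s'as$ with $s\in P_1(\Lambda)$, $s'\in P_1(\Lambda')$ and $a\beta a^{-1}=\beta'$. As $\beta$ and $\beta'$ are skew, $b=a^*a$ lies in $B^\times$. With $s_1=s'^*s'$, the equation $x^*x=1$ gives
\[b=(a^*s_1a)(a^{-1}s_1^{-1}a)\in P_1(\Lambda)P_1(a^{-1}\Lambda').\]
By Lemmas~\ref{lemDet} and~\ref{lemHerm}(i) there is $c\in B^\times$ such that $ac^{-1}$ restricts to an isometry $\beta V\to\beta'V$. By Witt's theorem this isometry extends to an element of $G$. The extension maps $(\beta V)^\perp=\ker\beta$ to $\ker\beta'$, so it conjugates $\beta$ to $\beta'$.
\end{proof}

\subsection{Witt types}

We first spell out the definitions of~\cite[\S\S7.2--7.4]{II}. Let $E=F[\beta]$ be a field with an $F$-automorphism $*$ such that $\beta^*=-\beta$. Let $\lambda_\beta:E\to F$ be the linear form with $\lambda_\beta(1)=1$ and $\lambda_\beta(\beta^j)=0$ for $0<j<[E:F]$. An $\epsilon$-hermitian $D$-space $(V,h)$ with a skew copy of $\beta$ is the same thing as an $\epsilon$-hermitian form $\tih_\beta$ over $(E\otimes_FD,*\otimes\rho)$, through
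\[h=(\lambda_\beta\otimes\id)\circ\tih_\beta.\]
The Witt class $t_\beta$ of $\tih_\beta$ is its \emph{Witt tower}. We write $\Tr_\beta$ for the map of Witt groups induced by $\lambda_\beta\otimes\id$. Witt indices and anisotropic dimensions are measured by lengths of $E\otimes D$-modules.

Suppose that $\beta\neq0$, and let $q$ be the $p$-part of the denominator of $\nu_F(\beta)$. Choose an even $N$ prime to $p$ with $\beta^{qN}\in\pi_F^\ZZ(1+\mf p_E)$. There is a unique $\gamma\in\beta^q(1+\mf p_E)$ with $\gamma^N\in\pi_F^\ZZ$. By uniqueness, $\gamma$ is skew, does not depend on $N$, and lies in every subextension which meets $\beta^q(1+\mf p_E)$. So it is a choice of the element called $\beta_{min,tr}$ in~\cite{II}.

The field $T=F[\gamma]$ has even degree, so $T\otimes D\cong\mathrm M_2(T)$ contains symmetric idempotents $e$ of rank one. By hermitian Morita theory~\cite[I.9]{Kn}, the rule $\tih\mapsto\trd\circ\tih|_{Ve}$ is an equivalence onto the $\epsilon$-hermitian forms over $(E,*)$. We write $t\mapsto t(e)$ for the induced isomorphism of Witt groups. Over $(E,*)$ there are two Witt classes of even dimension and two of odd dimension. We call one of each parity \emph{standard}: the class $0$, and the class of $\langle\beta^2\rangle$ if $\epsilon=1$, respectively of $\langle\beta\rangle$ if $\epsilon=-1$.

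\begin{definition}
Two pairs $(\beta,t)$ and $(\beta',t')$ with $\beta,\beta'\neq0$ \emph{match} if
\begin{enumerate}[(a)]
\item $\gamma\mapsto\gamma'$ defines an $F$-isomorphism $T\to T'$,
\item $[E:T]\equiv[E':T']\bmod2$, and
\item for every $e$, with image $e'$ in $T'\otimes D$, the classes $t(e)$ and $t'(e')$ have the same parity and are both standard or both not standard.
\end{enumerate}
We write $(\beta,t)\sim(\beta',t')$ if the pairs match and $\Tr_\beta(t)=\Tr_{\beta'}(t')$, or if $t$ and $t'$ are zero, or if $\beta=\beta'=0$ and $t=t'$. The equivalence classes are the \emph{Witt types}, and the class of the pairs $(\beta,0)$ is denoted by $0$.
\end{definition}

By local class field theory, a symmetric $s\in T^\times$ is a norm in $E$ if and only if $s^{[E:T]}$ is a norm in $T$. So (a) and (b) are the conditions (A) and (B) of~\cite[\S7.3]{II}, and (c) is the equation $w_{\beta,\beta',\epsilon}(t)=t'$ there. A Witt type has a well-defined anisotropic dimension $\diman$ and a well-defined image $\Tr$ in the Witt group of $(D,\rho)$. Clearly
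\begin{equation}\label{eqSame}
(\beta,t)\sim(\beta,t')\iff t=t'.
\end{equation}

\begin{proposition}\label{propType}
Let $\Delta,\Delta'$ be self-dual simple strata with $\Lambda=\Lambda'$ and $r=r'=0$ which have a common simple character $\theta$. Then $(\beta,t_\beta)\sim(\beta',t_{\beta'})$.
\end{proposition}

The last part of the proof follows the method of~\cite{KSS} for forms over $F$.

\begin{proof}
If $\theta$ is trivial then $\beta=\beta'=0$. Otherwise $n=n'$ is the largest integer such that $\theta$ is non-trivial on $P_n(\Lambda)$, and on this group $\psi_\beta=\theta=\psi_{\beta'}$. So $\beta'\in P_1(\Lambda)\beta$. Hence $q=q'$, $\gamma'\in P_1(\Lambda)\gamma$, and $\gamma^N=\gamma'^N$ for a common $N$. Lemma~\ref{lemRoot}(ii) gives $w\in P_1(\Lambda)$ with $w\gamma w^{-1}=\gamma'$. As $\gamma$ and $\gamma'$ are skew, $w^*w$ commutes with $\gamma$, so $w(w^*w)^{-1/2}\in G$ also conjugates $\gamma$ to $\gamma'$. Conjugation by $G$ does not change $t_{\beta'}$, so we may assume that $\gamma=\gamma'$.

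Now (a) holds, and so does (b), because $[E:F]=[E':F]$ is the degree of the endo-class of $\theta$. Both $\Tr_\beta(t_\beta)$ and $\Tr_{\beta'}(t_{\beta'})$ are the class of $h$. For (c), fix $e$. The classes $t_\beta(e)$ and $t_{\beta'}(e)$ are represented by forms $k$ over $E$ and $k'$ over $E'$ on the same space $Ve$. They have the same dimension, and
\begin{equation}\label{eqTransfer}
\lambda_\beta\circ k=\lambda_{\beta'}\circ k',
\end{equation}
since both sides equal $\trd\circ h|_{Ve}$. If $\epsilon=-1$, multiply $k$ and $k'$ by $(-1)^{(q-1)/2}\gamma$. This preserves~\eqref{eqTransfer}. The factor is $\beta$ times a norm in $E$, and $\beta'$ times a norm in $E'$, so standard classes go to standard classes. We may thus assume that $\epsilon=1$.

The two classes of a given parity differ by the anisotropic plane, and $\lambda_\beta$ maps this plane to the class of the four-dimensional anisotropic form over $F$, by~\cite[4.4]{SS}. So $k$ is standard if and only if $\lambda_\beta\circ k$ is Witt equivalent to the image of the standard class of the same parity. By~\eqref{eqTransfer} it remains to see that these images are the same for $\beta$ and $\beta'$.

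This is clear for the class $0$. The other standard class is $\langle\beta^2\rangle=\langle-1\rangle$, and we use Scharlau's computation~\cite[Ch.~2, \S5]{Sch}. Let $[E:F]=2m$. For the form $\lambda_\beta(x^*y)$, the vector $1$ is orthogonal to $\beta,\dots,\beta^{2m-1}$. The Gram matrix of these powers vanishes above the antidiagonal, and its central entry is $(-1)^{m+1}\N_{E|F}(\beta)$. So the form is Witt equivalent to $\langle1,(-1)^{m+1}\N_{E|F}(\beta)\rangle$. As $q$ is odd, $\N_{E|F}(\beta)$ equals $\N_{T|F}(\gamma)^{[E:T]}$ modulo squares, and this is the same for $\beta'$.
\end{proof}

\subsection{The classification}

Let $\mc E_-$ be the set of $\sigma$-orbits in $\mc E$. By passing to lifts, it is identified with the set of elementary self-dual endo-classes used in~\cite{II}, see~\cite[\S12]{KSS}. An orbit $c_-$ is \emph{simple} if it is a singleton. For $c\in c_-$ put $d(c_-)=2/\gcd(2,\deg c)$. A \emph{Witt type for} a simple orbit $\{c\}$ is the class of a pair $(\beta,t)$, where $\beta$ generates a self-dual ps-character of endo-class $c$. The only Witt type for a non-simple orbit is $0$.

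\begin{definition}
An \emph{endo-parameter} is a function $f_-=(f_1,f_2)$ of finite support on $\mc E_-$ such that $f_1(c_-)\in d(c_-)\mathbb N_0$ and $f_2(c_-)$ is a Witt type for $c_-$. Its \emph{lift} $f:\mc E\to\mathbb N_0$ is given, for $c\in c_-$, by
\[f(c)=\begin{cases}2f_1(c_-)+d(c_-)\diman f_2(c_-)&\text{if $c_-$ is simple,}\\ f_1(c_-)&\text{otherwise.}\end{cases}\]
\end{definition}

To a self-dual $\theta\in\C(\Delta)$ we attach the endo-parameter which is supported on the orbits $c_-=\{c_i,c_{\sigma(i)}\}$ and has the values
\[f_-(c_-)=\begin{cases}\bigl(d(c_-)\cdot(\text{Witt index of }\tih_{\beta_i}),\ [(\beta_i,t_{\beta_i})]\bigr)&\text{if }i\in I_0,\\ (\deg B_i,\ 0)&\text{if }i\in I_+.\end{cases}\]
Its lift is $f_\theta$, because $\deg B_i$ is $d(c_-)$ times the length of the $E_i\otimes D$-module $V^i$.

\begin{theorem}\label{thmEndo}
Two full self-dual semisimple characters intertwine in $G$ if and only if their endo-parameters are equal. This gives a bijection from the set of $G$-intertwining classes to the set of endo-parameters $f_-$ such that
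\[\sum_{c\in\mc E}f(c)\deg c=2\dim_DV\qquad\text{and}\qquad\sum_{c_-\in\mc E_-}\Tr f_2(c_-)\ \text{ is the Witt class of }h.\]
\end{theorem}

\begin{proof}
Let $\theta\in\C(\Delta)$ and $\theta'\in\C(\Delta')$ have endo-parameters $f_-$ and $f'_-$. Each side of the asserted equivalence implies $f_\theta=f_{\theta'}$, by Theorem~\ref{GLfull}(i), so we assume this equality. Note that $f_1$ is determined by $f_2$ and the lift. By Proposition~\ref{propDiag} we can replace $\beta'$ by a skew copy of $\beta$ for which $\theta'$ is the transfer of $\theta$. By Proposition~\ref{propType}, applied to the blocks in $I_0$, this does not change $f'_-$. Corresponding blocks have equal dimensions, so $\beta$ and $\beta'$ are now conjugate in $\tiG$.

By Proposition~\ref{propSN}, the characters intertwine in $G$ if and only if $\beta$ and $\beta'$ are conjugate in $G$. The indices $i\in I_+$ impose no condition, since any isomorphism $V^i\to V'^i$ of $E_i\otimes D$-modules extends by duality to an equivariant isometry on $V^i\oplus V^{\sigma(i)}$. So the condition is that $t_{\beta_i}=t_{\beta'_i}$ for all $i\in I_0$. By~\eqref{eqSame} this means $f_2=f_2'$, that is, $f_-=f'_-$.

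The endo-parameter of a character satisfies the two displayed conditions, because the spaces $V^i\oplus V^{\sigma(i)}$, $i\in I_+$, are hyperbolic. For the converse, we recall why a skew element which generates a product of fields $E$ always has a self-dual $E$-lattice sequence. The space is an orthogonal sum of simple $E\otimes D$-modules and of dual pairs of totally isotropic simple modules. The $o_E$-$o_D$-lattice functions on a simple module are the translates of a single one~\cite{BL}. If the module is non-degenerate, duality is a reflection of this line, and we take its fixed point, which has rational jumps. On a dual pair we take a function with rational jumps together with its dual. The sum of these functions gives the required sequence.

Now let $f_-$ satisfy the two conditions. By Theorem~\ref{thmGlue} there is a self-dual pss-character $\Theta$, with generator $\beta$, whose endo-classes $c_i$ form the support of $f$. We construct a space for each orbit $c_-=\{c_i,c_{\sigma(i)}\}$.
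\begin{itemize}
\item For $i\in I_+$, take an $E_i\otimes D$-module $V^i$ of length $f_1(c_-)/d(c_-)$. Form the hyperbolic space on $V^i$, with the skew element $\beta_i\oplus(-\beta_i^*)$.
\item For $i\in I_0$, write $f_2(c_-)=[(\alpha,t)]$, where $\alpha$ generates a self-dual ps-character $\Psi$ of endo-class $c_i$. The form of class $t$ and Witt index $f_1(c_-)/d(c_-)$ gives an $\epsilon$-hermitian $D$-space $V^i$ with a skew copy of $\alpha$. Choose a self-dual $F[\alpha]$-lattice sequence $\Lambda^i$ in it. Proposition~\ref{propDiag}, applied to $\Theta_i$ and $\Psi(\Lambda^i,\alpha)$, gives a skew copy of $\beta_i$ on $V^i$. Its Witt type is $f_2(c_-)$, by Proposition~\ref{propType}.
\end{itemize}
The orthogonal sum of these spaces has the dimension and the Witt class of $(V,h)$, so we may identify it with $(V,h)$. It carries a skew copy of $\beta$. For a self-dual $E$-lattice sequence $\Lambda$, the character $\Theta(\Lambda,\beta)$ is self-dual by~\eqref{eqSelfdual}. Its endo-parameter has lift $f$ and second component $f_2$, so it is $f_-$.
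\end{proof}

\end{document}
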